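\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mMP}{m_{\mathrm{MP}}}
\newcommand{\rMP}{\rho_{\mathrm{MP}}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Local Law from Parseval's Identity]{A Local Law for Singular Values\\ from Parseval's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

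\begin{document}

\begin{abstract}
We consider the $N\times N$ random matrices
$$
X_{j,k}=\frac{1}{\sqrt N}\exp\Big(2\pi i\sum_{q=1}^d\omega_{j,q}k^q\Big)
$$
with i.i.d.\ coefficients $\omega_{j,q}$. Adhikari and Lemm proved a local Marchenko-Pastur law for their singular values when $d\ge 18$, at scales $N^{-\theta}$ with $\theta$ below a threshold smaller than $\frac1{36}$. Their argument relies on the Bourgain-Demeter-Guth solution of Vinogradov's main conjecture. We give a short and elementary proof, which also covers every $d\geq 2$, every $\theta<\frac13$, and every bounded density. The ingredients are a deterministic inequality for the Stieltjes transform, Parseval's identity on the $2$-torus, and the mean value property of holomorphic functions. The only arithmetic input is that $k-l$ and $k^2-l^2$ determine $k$ and $l$ when $k\neq l$.
\end{abstract}

\maketitle

\section{Introduction}

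Since the work of Wigner \cite{Wigner} and of Marchenko and Pastur \cite{MP}, it has been known that the spectrum of a large matrix with independent entries follows a universal deterministic density. A statement of this kind on intervals of fixed length is a \textit{global law}. If it persists on intervals of length $N^{-\theta}$, where $N$ is the size of the matrix, it is a \textit{local law}; see \cite{EY} for an account of the theory. It is natural to ask how many of the $N^2$ independent random variables are really needed for such laws.

Adhikari, Lemm and Yau \cite{ALY} obtained a global law for matrices generated by the skew-shift, with a single random variable in each row. Adhikari and Lemm \cite{AL} then reached local scales for an ensemble whose rows are exponentials of random polynomials of a fixed degree $d\ge18$. The core of their proof is a bound on a high moment of a quadratic form in one row. It combines Vinogradov's main conjecture, proved in \cite{BDG}, with the Newton-Girard identities and a pigeonhole argument for the entries of the Green's function. The local law then follows from a stability analysis, an initial-scale estimate and a bootstrap.

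In this paper we prove their local law, in a stronger form (Theorem \ref{thm:main}), by computing only a \textit{second} moment. This moment is controlled by Parseval's identity, and a deterministic inequality turns it directly into a bound on the Stieltjes transform. None of the tools just listed is needed.

Several of the ideas have a history. That second moments of quadratic forms suffice for the global Marchenko-Pastur law is known from the work of Bai and Zhou \cite{BZ}; Yaskov \cite{Y} gave a short proof under a weaker hypothesis. The closest precedent for our approach is due to Chan, Tarokh and Xiong \cite{CTX}, who study rectangular matrices whose rows are random words of a linear code of dual distance at least $5$. They bound the same second moment by orthogonality of characters, and they reach the scale $N^{-1/4+\epsilon}$ by means of an equation for the expected Stieltjes transform, a stability lemma and McDiarmid's inequality. In our setting, orthogonality comes from the classical fact that the points $(k,k^2)$ have distinct differences. This fact underlies the Erd\H{o}s-Tur\'an construction of Sidon sets \cite{ET} and the periodic $L^4$ Strichartz estimate \cite{B}. The resolvent identities we use are standard \cite{BS,ESYY}, and estimating the factors of the self-consistent equation through imaginary parts is familiar from work on convergence rates, such as \cite{GT}. Our contribution is to apply the second moment to the ensemble of \cite{AL}, and to pass from it to a uniform local law without any continuity argument or union bound.

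We also mention the recent optimal local laws for independent vectors with dependent coordinates \cite{FMPW,MM}. They assume that quadratic forms concentrate outside events of probability $O(N^{-D})$ for every $D$. That hypothesis fails here: for uniform coefficients, a row is nearly constant with probability at least $c_dN^{-d(d+1)/2}$.

\section{Model and main result}

\subsection{The model}
We write $e[t]=\exp(2\pi i t)$.

\begin{defn}[The ensemble of \cite{AL}]
Given integers $d,N\geq 2$, let $X=X_N$ be the $N\times N$ matrix with entries
\begin{equation}\label{eq:model}
X_{j,k}=\frac{1}{\sqrt N}\,e\Big[\sum_{q=1}^d\omega_{j,q}k^q\Big],\qquad 1\le j,k\le N.
\end{equation}
\end{defn}

\begin{ass}\label{ass}
The $\omega_{j,q}$ are independent random variables on $\R/\Z$ with a common density $\rho$, and $K:=\|\rho\|_\infty$ is finite.
\end{ass}

Note that $K\geq1$. Throughout, $z=E+i\eta$ with $\eta>0$. We compare the two Stieltjes transforms
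$$
m_N(z)=\frac1N\tr\,(XX^*-z)^{-1},\qquad \mMP(z)=\int_0^4\frac{\rMP(x)}{x-z}\dd x,
$$
where $\rMP(x)=\frac{1}{2\pi x}\sqrt{x(4-x)}$ is the Marchenko-Pastur density. Both are holomorphic in the upper half-plane and have positive imaginary part there. The one fact that we quote is the classical equation \cite{MP,BS}
\begin{equation}\label{eq:quadratic}
\mMP(z)\big(1+\mMP(z)\big)=-\frac1z.
\end{equation}

\subsection{Main result}
For $\kappa,\theta\in(0,1)$, we set
$$
\mathcal D:=\{E+i\eta\,:\,\kappa<E<4-\kappa,\ \ N^{-\theta}<\eta<1\}.
$$

\begin{thm}[Main result]\label{thm:main}
Let $d\geq2$ and suppose that Assumption \ref{ass} holds. There is a constant $C_\kappa$, depending only on $\kappa$, such that
\begin{equation}\label{eq:meansquare}
\E\Big[\sup_{z\in\mathcal D}\,(\Im z)^2\,|m_N(z)-\mMP(z)|^2\Big]\le C_\kappa K^2N^{\theta-1}.
\end{equation}
In particular, if $0<\theta<\theta_0\le\frac13$, then
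\begin{equation}\label{eq:main}
|m_N(z)-\mMP(z)|\le\frac{N^{-\theta_0}}{\Im z}\qquad\text{for all }z\in\mathcal D
\end{equation}
outside an event of probability at most $C_\kappa K^2N^{\theta+2\theta_0-1}$, which tends to $0$ as $N\to\infty$.
\end{thm}

\begin{rmk}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The main theorem of \cite{AL} asserts that \eqref{eq:main} holds with probability tending to $1$ when $d\ge18$, $\rho$ has a bounded derivative, and
$$
0<\theta<\theta_0=\frac{p/18-1}{2p+4},\qquad p=\Big\lfloor\frac{17d}{16}\Big\rfloor,
$$
with $\eta$ restricted to $(N^{-\theta},c_\kappa)$ for some $c_\kappa>0$. Such a density is bounded, and this $\theta_0$ is less than $\frac1{36}$. Hence Theorem \ref{thm:main} contains that theorem, with $c_\kappa=1$.
\item For the parameters in (i), one can even drop the factor $1/\Im z$. Indeed, \eqref{eq:main} with exponent $\frac13$ bounds $\sup_{\mathcal D}|m_N-\mMP|$ by $N^{\theta-1/3}\le N^{-\theta_0}$.
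\item For $d=1$ and uniform $\rho$, the matrix \eqref{eq:model} is a random Vandermonde matrix. Its limiting moments differ from the Marchenko-Pastur moments \cite{RD}.
\end{enumerate}
\end{rmk}

\subsection{Proof strategy}
To the $j$th row we attach the usual quadratic form $Q_j$, built from the Green's function of the other rows. The proof has three steps.
\begin{enumerate}
\item For every square matrix, $|m_N-\mMP|^2$ is controlled by the \textit{average} of $|Q_j-m_N|^2$ over the rows.
\item Parseval's identity bounds the expectation of $|Q_j-m_N|^2$.
\item Since $m_N-\mMP$ is holomorphic, its supremum is controlled by an \textit{integral} over $z$.
\end{enumerate}
High moments are needed in \cite{AL} to pay for union bounds over the rows and over a lattice of spectral parameters. Steps (1) and (3) replace both by averages, and averages commute with the expectation.

\subsection{Discussion}
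Adhikari and Lemm conjecture that \eqref{eq:main} holds for all $d\geq2$ with any $\theta_0<1$. Theorem \ref{thm:main} gives the conjectured range of $d$, but only $\theta_0\le\frac13$. They also deduce rigidity and eigenvector delocalization bounds, which we do not revisit. The latter involve a maximum over the rows, and so they ask for more than the second moment used here.

\section{Step 1: A deterministic inequality}

In this section, $X$ may be any complex $N\times N$ matrix. Let $x_j\in\C^N$ be the $j$th column of $X^*$, so that $x_j^*$ is the $j$th row of $X$ and $X^*X=\sum_jx_jx_j^*$. Define
$$
\widetilde G=(XX^*-z)^{-1},\qquad G=(X^*X-z)^{-1},\qquad G^{(j)}=(X^*X-x_jx_j^*-z)^{-1},
$$
and
$$
Q_j=x_j^*G^{(j)}x_j.
$$
As $X$ is square, $XX^*$ and $X^*X$ have the same eigenvalues, so $m_N=\frac1N\tr\widetilde G=\frac1N\tr G$. The resolvent identity reads
\begin{equation}\label{eq:resolvent}
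G^{(j)}-G=Gx_jx_j^*G^{(j)}.
\end{equation}
We write $\|A\|_\HS^2=\sum_{k,l}|A_{k,l}|^2$. For a Hermitian matrix $H$ with eigenvalues $\lambda_1,\dots,\lambda_N$, diagonalization gives the Ward identity
\begin{equation}\label{eq:ward}
\|(H-z)^{-1}\|_\HS^2=\sum_{\alpha=1}^N\frac{1}{(\lambda_\alpha-E)^2+\eta^2}=\frac{\Im\tr\,(H-z)^{-1}}{\eta}.
\end{equation}

\begin{prop}[Deterministic inequality]\label{prop:det}
For every $z=E+i\eta$ with $\eta>0$,
\begin{equation}\label{eq:det}
|m_N-\mMP|^2\le\frac{1}{4\eta\,\Im\mMP}\cdot\frac1N\sum_{j=1}^N|Q_j-m_N|^2.
\end{equation}
\end{prop}

\begin{proof}
Multiplying \eqref{eq:resolvent} by $x_j^*$ on the left and by $x_j$ on the right, and rearranging, we get $(1-x_j^*Gx_j)(1+Q_j)=1$. Next, $XG=\widetilde GX$ implies $XGX^*=I+z\widetilde G$, and the $j$th diagonal entry of this identity is $x_j^*Gx_j=1+z\widetilde G_{j,j}$. Therefore, by \eqref{eq:quadratic},
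$$
\widetilde G_{j,j}\,(1+Q_j)=-\frac1z=\mMP(1+\mMP).
$$
We subtract this from $\widetilde G_{j,j}(1+m_N)$ and average over $j$ to obtain
\begin{equation}\label{eq:factor}
\begin{aligned}
\frac1N\sum_{j=1}^N\widetilde G_{j,j}\,(m_N-Q_j)&=m_N(1+m_N)-\mMP(1+\mMP)\\
&=(m_N-\mMP)(1+m_N+\mMP).
\end{aligned}
\end{equation}
The last factor satisfies
$$
|1+m_N+\mMP|^2\ge(\Im m_N+\Im\mMP)^2\ge4\,\Im m_N\,\Im\mMP,
$$
while \eqref{eq:ward} gives $\frac1N\sum_j|\widetilde G_{j,j}|^2\le\frac1N\|\widetilde G\|_\HS^2=\Im m_N/\eta$. Applying the Cauchy-Schwarz inequality to the sum in \eqref{eq:factor}, we conclude that
$$
4\,\Im m_N\,\Im\mMP\,|m_N-\mMP|^2\le\frac{\Im m_N}{\eta}\cdot\frac1N\sum_{j=1}^N|Q_j-m_N|^2.
$$
Dividing by $4\,\Im m_N\,\Im\mMP>0$ proves Proposition \ref{prop:det}.
\end{proof}

\section{Step 2: Second moment bound}

From now on, $X$ is the random matrix \eqref{eq:model}. The next lemma is the only place where the form of its entries is used.

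\begin{lm}[Parseval bound]\label{lm:parseval}
For every deterministic complex $N\times N$ matrix $A$ and every $j$,
$$
\E\Big|x_j^*Ax_j-\frac1N\tr A\Big|^2\le\frac{K^2}{N^2}\|A\|_\HS^2.
$$
\end{lm}

\begin{proof}
Write $\omega_q=\omega_{j,q}$ and condition on $\omega_3,\dots,\omega_d$, if $d>2$. The diagonal terms of $x_j^*Ax_j=\sum_{k,l}X_{j,k}A_{k,l}\overline{X_{j,l}}$ add up to $\frac1N\tr A$. Thus
\begin{equation}\label{eq:fourier}
x_j^*Ax_j-\frac1N\tr A=\frac1N\sum_{k\neq l}a_{k,l}\,e\big[(k-l)\omega_1+(k^2-l^2)\omega_2\big],
\end{equation}
where $a_{k,l}=A_{k,l}\,e\big[\sum_{q=3}^d(k^q-l^q)\omega_q\big]$ has modulus $|A_{k,l}|$.

The frequencies $(k-l,k^2-l^2)\in\Z^2$ with $k\ne l$ are pairwise distinct, because each of them determines both $k-l$ and $k+l=(k^2-l^2)/(k-l)$. By Parseval's identity, the squared modulus of \eqref{eq:fourier} therefore has Lebesgue integral $N^{-2}\sum_{k\neq l}|A_{k,l}|^2$ over $(\omega_1,\omega_2)\in[0,1]^2$. The conditional density of $(\omega_1,\omega_2)$ is $\rho(\omega_1)\rho(\omega_2)\le K^2$, and Lemma \ref{lm:parseval} follows.
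\end{proof}

\begin{prop}[Second moment bound]\label{prop:moment}
For every $j$ and every $\eta\geq\frac1{2N}$,
$$
\int_0^4\E\,|Q_j(E+i\eta)-m_N(E+i\eta)|^2\dd E\le\frac{71K^2}{N\eta}.
$$
\end{prop}

\begin{proof}
We split
$$
Q_j-m_N=\Big(x_j^*G^{(j)}x_j-\frac1N\tr G^{(j)}\Big)+\frac1N\tr\big(G^{(j)}-G\big).
$$
The matrix $G^{(j)}$ is independent of $x_j$, so Lemma \ref{lm:parseval} applies to the first term, conditionally on the other rows. The matrix $G^{(j)}-G$ has operator norm at most $2/\eta$, and it has rank at most one by \eqref{eq:resolvent}. Its trace thus has modulus at most $2/\eta$. Hence
$$
\E|Q_j-m_N|^2\le\frac{2K^2}{N^2}\,\E\|G^{(j)}\|_\HS^2+\frac{8}{(N\eta)^2}.
$$
Each summand in \eqref{eq:ward} has integral $\pi/\eta$ over $E\in\R$, so $\int_\R\|G^{(j)}\|_\HS^2\dd E=\pi N/\eta$. The integral in the statement is therefore at most
$$
\frac{2\pi K^2}{N\eta}+\frac{32}{(N\eta)^2}\le\frac{71K^2}{N\eta},
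$$
where we used $N\eta\ge\frac12$ and $K\ge1$. This proves Proposition \ref{prop:moment}.
\end{proof}

\section{Step 3: Mean value property and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $f=m_N-\mMP$, and enlarge $\mathcal D$ to the rectangle
$$
\mathcal R:=\Big\{E+i\eta\,:\,\frac\kappa2\le E\le4-\frac\kappa2,\ \ \frac{N^{-\theta}}{2}\le\eta\le2\Big\}.
$$
For $z\in\mathcal R$, restricting the integral below to $|x-E|\le\kappa/4$ gives
$$
\Im\mMP(z)=\int_0^4\frac{\eta\,\rMP(x)}{(x-E)^2+\eta^2}\dd x\ge2\arctan\Big(\frac\kappa8\Big)\min_{[\kappa/4,\,4-\kappa/4]}\rMP=:b_\kappa>0.
$$
Propositions \ref{prop:det} and \ref{prop:moment} and Tonelli's theorem now yield
\begin{equation}\label{eq:L2}
\E\iint_{\mathcal R}|f|^2\dd E\dd\eta\le\int_{N^{-\theta}/2}^{2}\frac{1}{4\eta b_\kappa}\cdot\frac{71K^2}{N\eta}\dd\eta\le\frac{71K^2}{2b_\kappa}N^{\theta-1}.
\end{equation}

For every $z\in\mathcal D$, the disc with center $z$ and radius $\frac\kappa2\Im z$ lies in $\mathcal R$. The holomorphic function $f^2$ equals its average over this disc at the center, so
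$$
(\Im z)^2|f(z)|^2\le\frac{4}{\pi\kappa^2}\iint_{\mathcal R}|f|^2\dd E\dd\eta.
$$
The right-hand side does not depend on $z$. Taking the supremum over $z\in\mathcal D$ and using \eqref{eq:L2}, we obtain \eqref{eq:meansquare} with $C_\kappa=142/(\pi\kappa^2b_\kappa)$.

Finally, by Markov's inequality, \eqref{eq:main} fails with probability at most $C_\kappa K^2N^{\theta+2\theta_0-1}$. The exponent is negative when $\theta<\theta_0\le\frac13$. This proves Theorem \ref{thm:main}.
\end{proof}

\end{document}
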